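\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lr}[1]{\mathcal{L}_r(#1)}
\newcommand{\FBLA}[1]{\operatorname{FBLA}[#1]}
\newcommand{\FBFA}[1]{\operatorname{FB{\it f}\!A}[#1]}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\df}{\operatorname{def}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The norm of the free Banach lattice algebra is not computable}
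\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 06F25, 46H05, 03D35, 47B65}
\keywords{Banach lattice algebra, $f$-algebra, free object, Markov
operator, word problem}

\begin{abstract}
We prove that the norm of the free Banach lattice algebra admits no
effective formula. There is a computable sequence of expressions in
one generator, each of norm either $0$ or at least $1$, for which no
algorithm decides between the two cases. We also show that the free
Banach lattice algebra is not residually finite-dimensional: some
identity holds in every finite-dimensional Banach lattice algebra, and
for the regular operators on $\ell_2$, but fails for the regular
operators on $L_2[0,1]$. The proof converts approximate relations
between positive elements into an exact group action.

For Banach $f$-algebras the outcome is the opposite. We give an
explicit formula for the norm of the free Banach $f$-algebra generated
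by any Banach space, and deduce that this algebra is always semiprime.
This answers a question of Mu\~noz-Lahoz and Tradacete.
\end{abstract}

\maketitle

\section*{Introduction}

How large can an expression built from sums, products and suprema be,
when its variables range over the unit ball of a Banach lattice
algebra? The answer is, by definition, the norm of that expression in
the free Banach lattice algebra. We show that this quantity cannot be
computed, even approximately, and that it is given by a simple formula
if only $f$-algebras are allowed.

\subsection*{Why free Banach lattice algebras?}

Free Banach lattices were introduced by de Pagter and Wickstead
\cite{dPW}. Much of their later theory rests on the formula of
Avil\'es, Rodr\'iguez and Tradacete \cite{ART}, which computes the free
norm through operators into the spaces $\ell_1^n$. The problem of
finding the corresponding object for Banach lattice algebras appears
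in Wickstead's list \cite{W}. De Jeu \cite{dJ} showed how to obtain its
existence from universal algebra, but this yields no concrete model.

Mu\~noz-Lahoz and Tradacete \cite[Chapter 4]{MT} raised the question of
whether an explicit description is possible at all, and turned to the
smaller category of Banach $f$-algebras. They proved that the free
Banach $f$-algebra over $E=L_1(\mu)$ is normed by finite-dimensional
algebras, and that it is semiprime for these $E$ and for
finite-dimensional $E$. They left open whether it is always semiprime.
More recently, Mu\~noz-Lahoz \cite{ML} found two-dimensional Banach
lattice algebras with no faithful representation by regular operators.
That result leaves room for a formula in terms of abstract
finite-dimensional algebras, or of some other concrete family.

\subsection*{Why computability?}

The norm formulas just mentioned give a procedure for listing lower
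bounds that converge to the norm. To rule out every formula of this
kind, we prove that no such procedure exists. It would not be enough to
know that the vanishing of an expression is undecidable, because even a
computable real number cannot be tested for being zero. One needs a
gap between the zero and the non-zero cases.

The closest precedents come from operator algebras. Fritz, Netzer and
Thom \cite{FNT} asked whether the norm of $C^*(F_2\times F_2)$ is
computable, and linked the question to residual finite-dimensionality
and the Connes embedding problem. The latter was refuted by
$\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, and Goldbring and Sinclair
\cite{GS} answered the former negatively using Lin's theorem
$\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$ \cite{Lin}. Our results are
analogues of these for Banach lattice algebras. The proofs do not use
them.

\subsection*{Outline and main results}

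The main result is Theorem~\ref{thm:main}. To each word $w$ in an
infinite finitely presented group it assigns, effectively, an
expression $\Phi_w$ in one variable such that
\[
 w=1\ \Longrightarrow\ \|\Phi_w\|=0,\qquad\qquad
 w\neq1\ \Longrightarrow\ \|\Phi_w\|\ge1,
\]
where $\|\cdot\|$ is the free norm. Hence this norm cannot be computed,
even from below (Corollary~\ref{cor:uncomputable}), and
finite-dimensional algebras do not separate the points of the free
algebra (Corollary~\ref{cor:rfd}).

The expression $\Phi_w$ measures how far certain relations are from
being satisfied. It is constructed in Section~\ref{sec:main}. The
difficulty is that a proof of $w=1$ may use the relations an
uncontrollable number of times, so errors must not be allowed to add
up. In Section~\ref{sec:correction} we correct them after every step,
adapting the linearity test of Blum, Luby and Rubinfeld \cite{BLR} to
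abstract Markov operators. The correction needs an averaging operator,
and the relations only supply an operator that is almost idempotent in
the mean. Section~\ref{sec:idempotent} shows that this suffices. Its key
step is a recursion with a Lipschitz map of the Hilbert ball that has
no approximate fixed points \cite{BS}. This device is borrowed from
OpenAI's proof that Thompson's group $F$ is not amenable \cite{OAI}; see
also \cite{KL}. Section~\ref{sec:proof} completes the proof.

Section~\ref{sec:falg} is independent of the rest. It contains the
formula for the norm of the free Banach $f$-algebra
(Theorem~\ref{thm:falg}) and its consequences.

\section{Background}\label{sec:background}

All scalars are real. We use \cite{AB} for the theory of Banach
lattices.

\subsection{Free objects}

A \emph{Banach lattice algebra} is a Banach lattice with an associative
bilinear product such that $\|xy\|\le\|x\|\|y\|$ and products of
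positive elements are positive. No identity is assumed. The main example
is the algebra $\Lr X$ of regular operators on an order complete Banach
lattice $X$, with the norm $\|x\|_r=\|\,|x|\,\|$. A Banach lattice
algebra is a \emph{Banach $f$-algebra} if $x\wedge y=0$ implies
$(zx)\wedge y=(xz)\wedge y=0$ for all $z\ge0$.

As in \cite{MT}, an \emph{LLA expression} is a formal expression in
finitely many variables, formed with the linear operations, the lattice
operations and the product. The \emph{free Banach lattice algebra}
$\FBLA E$ over a Banach space $E$ comes with a linear isometry
$x\mapsto\delta_x$, through which every contraction $T\colon E\to A$
into a Banach lattice algebra extends uniquely to a contractive
lattice-algebra homomorphism. It is the completion of the expressions in
the $\delta_x$ under the seminorm
\begin{equation}\label{eq:free}
 \|\Phi(\delta_{x_1},\dots,\delta_{x_n})\|
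 =\sup_{A,T}\|\Phi(Tx_1,\dots,Tx_n)\|_A .
\end{equation}
Restricting $A$ to Banach $f$-algebras gives the free Banach
$f$-algebra $\FBFA E$. By the Hahn--Banach theorem, if $\Phi$ has one
variable and $x\in E$ is a unit vector, then the norm of
$\Phi(\delta_x)$ in $\FBLA E$ equals
\begin{equation}\label{eq:one}
 \|\Phi\|=\sup\{\|\Phi(y)\|_A : A\text{ a Banach lattice algebra},\
 y\in B_A\}.
\end{equation}

\subsection{Markov operators}

Throughout, $K$ is a non-empty compact Hausdorff space. A \emph{Markov
operator} is a positive operator $T$ on $C(K)$ with $T\one=\one$. It has
the form $Tf(x)=\int f(y)\,T(x,dy)$ for probability measures
$T(x,\cdot)$. This formula extends $T$ to bounded Baire functions and,
coordinatewise, to bounded Baire maps $K\to\ell_2$. The extension
respects composition. If $|Tf-T'f|\le r$ for all $f\in B_{C(K)}$, then
$\|T(x,\cdot)-T'(x,\cdot)\|\le r(x)$ for every $x$. So the same bound
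holds for Baire maps into the unit ball of $\R$ or of $\ell_2$.

\subsection{Three classical theorems}

We use the following results.
\begin{enumerate}
\item (Novikov--Boone, see \cite[Chapter 12]{Rot}.) There is a finitely
presented group with unsolvable word problem.
\item (Higman \cite{Hig}.) There is an infinite finitely presented group
with no non-trivial finite quotient.
\item (Benyamini--Sternfeld \cite{BS}.) There are constants $L\ge1$,
$d\in(0,1]$ and an $L$-Lipschitz map
$\psi\colon B_{\ell_2}\to B_{\ell_2}$ with $\|\psi(\xi)-\xi\|\ge d$ for
all $\xi\in B_{\ell_2}$.
\end{enumerate}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Gamma$ be an infinite group given by a finite presentation. There
is an algorithm that assigns to each word $w$ in the generators and
their inverses an LLA expression $\Phi_w[t]$, with one variable and
integer coefficients, such that:
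\begin{enumerate}
\item if $w=1$ in $\Gamma$, then $\Phi_w$ vanishes on every Banach
lattice algebra;
\item if $w=1$ in every finite quotient of $\Gamma$, then $\Phi_w$
vanishes on every finite-dimensional Banach lattice algebra;
\item if $w\ne1$ in $\Gamma$, then for each $1\le p\le\infty$ there is
$x\in\Lr{L_p[0,1]}$ with $\|x\|_r\le1$ and $\|\Phi_w(x)\|_r=1$.
\end{enumerate}
\end{thm}

We first draw the consequences and then construct the expressions.

\subsection{Consequences}

\begin{cor}\label{cor:uncomputable}
Let $E$ be a Banach space and $x\in E$ a unit vector. No algorithm,
given an LLA expression $\Phi[t]$ with integer coefficients, halts
whenever $\Phi(\delta_x)$ has norm at least $1$ in $\FBLA E$ and runs
forever whenever $\Phi(\delta_x)=0$.

In particular, no algorithm computes $\|\Phi(\delta_x)\|$ within $1/3$,
and none lists a sequence of rationals with supremum
$\|\Phi(\delta_x)\|$.
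\end{cor}
\begin{proof}
Let $\Gamma$ be finitely presented with unsolvable word problem; it is
necessarily infinite. By \eqref{eq:one} and Theorem~\ref{thm:main}, such
an algorithm would halt on $\Phi_w$ exactly when $w\ne1$. The words
equal to $1$ can be enumerated, so the word problem would be solvable.
Either of the last two algorithms would give one of the first kind, by
halting when an output exceeds $1/2$.
\end{proof}

\begin{rem}
The same proof applies if the supremum in \eqref{eq:one} is restricted
to any class containing some $\Lr{L_p[0,1]}$. Thus it does not help to
require an identity, order completeness, or a representation by regular
operators.
\end{rem}

By a theorem of Henriksen and Isbell (see \cite[Chapter 2]{MT}), the
identities of Archimedean $f$-algebras can be checked in $\R$. For
Banach lattice algebras, all the finite-dimensional algebras together
are not enough.

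\begin{cor}\label{cor:rfd}
Some LLA expression $\Phi[t]$ vanishes on every finite-dimensional
Banach lattice algebra and on $\Lr{\ell_q}$ for $1\le q<\infty$, but on
none of the algebras $\Lr{L_p[0,1]}$. If $E\ne\{0\}$, the
lattice-algebra homomorphisms into finite-dimensional Banach lattice
algebras do not separate the points of $\FBLA E$.
\end{cor}
\begin{proof}
Take $\Phi=\Phi_w$ for a non-trivial element $w$ of Higman's group. Only
the claim about $\ell_q$ remains to be checked. Let $x\in\Lr{\ell_q}$
and let $x_n$ be its compression to the first $n$ coordinates. Lattice
operations in $\Lr{\ell_q}$ are computed entrywise. For every expression
$\Psi$, induction on its complexity shows that the $|\Psi(x_n)|$ are
bounded by a fixed polynomial in $|x|$ and that $\Psi(x_n)\to\Psi(x)$
entrywise; for products one uses dominated convergence. As
$\Phi(x_n)=0$ for all $n$, we get $\Phi(x)=0$.
\end{proof}

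\subsection{The relations}

A \emph{triangular presentation} of $\Gamma$ consists of a finite set
$\Sigma$, an involution $a\mapsto\bar a$ of $\Sigma$ and a set
$R\subseteq\Sigma^3$ such that
\[
 \Gamma=\langle\,\Sigma \mid \bar aa=1\ (a\in\Sigma),\quad
 aa'=a''\ ((a,a',a'')\in R)\,\rangle .
\]

Let $W=\mathbb{F}_2^3$, with basis $e_1,e_2,e_3$. Let $\cI$ be the
finite monoid of injective linear maps $s\colon D_s\to W$ defined on
subspaces $D_s\subseteq W$. The product $s\circ t$ is composition, with
domain $t^{-1}(D_s)$. Write $\iota_V$ for the identity map of a subspace
$V$. Then $\iota=\iota_W$ is the identity of $\cI$, and
$o=\iota_{\{0\}}$ satisfies $o\circ s=s\circ o=o$. For $v\ne0$, let
$[v]\in\cI$ be the map with domain $\lin{e_1}$ that sends $e_1$ to $v$.

Put $\cG=\cI\sqcup\Sigma$. Let $\cR$ be the following finite list of
relations $\pi=\pi'$ between words of length one or two in $\cG$. Here
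$s,t\in\cI$, $a\in\Sigma$ and $(a,a',a'')\in R$:
\[
 st=(s\circ t),\qquad sa=as,\qquad \iota a=a,\qquad oa=o,\qquad
 \bar aa=\iota,\qquad aa'=a''.
\]
Note that $og=o$ belongs to $\cR$ for every $g\in\cG$.

\subsection{The error term}

Fix letters $a,b\in\Sigma$. Let $x_g$ ($g\in\cG$) and $z$ be positive
elements of a Banach lattice algebra $A$, and let $x_\pi$ be the product
corresponding to a word $\pi$. Define
\begin{gather*}
 j=x_o,\qquad c=2(z\wedge j)-j,\qquad
 \sigma=\sum_{g\in\cG}|x_gj-j|+\sum_{g,g'\in\cG}x_g|x_{g'}j-j|,\\
 \Theta(y_1,y_2,y_3)=3j-(|y_2+y_3|+y_1)\vee(|y_2-y_3|-y_1),
\end{gather*}
and
\begin{equation}\label{eq:rho}
\begin{split}
 \rho={}&\sigma+\sum_{(\pi=\pi')\in\cR}|x_\pi-x_{\pi'}|\,j
 +|x_{[e_1]}c-c|\\
 &+\bigl|\Theta(x_{[e_1]}c,x_{[e_2]}c,x_{[e_1+e_2]}c)\bigr|
 +\bigl|\,j|x_ac-x_bc|-j\,\bigr|.
\end{split}
\end{equation}
Observe that $|c|\le j$. The role of $\Theta$ is to replace a pointwise
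product by lattice operations. For real numbers $y_i\in[-1,1]$, with
$j=1$, we have
\begin{equation}\label{eq:theta}
 1-y_1y_2y_3\le\Theta(y_1,y_2,y_3).
\end{equation}
Indeed, the supremum in $\Theta$ is the maximum of $\sum\epsilon_iy_i$
over signs with $\epsilon_1\epsilon_2\epsilon_3=1$. The inequality
$y_1y_2y_3\ge\sum\epsilon_iy_i-2$ is affine in each variable and holds
at the vertices of the cube. Moreover, $\Theta(y_1,y_2,y_3)=0$ if the
$y_i$ are signs with product $1$.

Theorem~\ref{thm:main} will follow from the next two results.

\begin{thm}\label{thm:inequality}
There is an absolute constant $C\in\mathbb{N}$ with the following
property. Suppose that $a=b$ in $\Gamma$, or that $A$ is
finite-dimensional and $a=b$ in every finite quotient of $\Gamma$. Then
\[
 j^2\le C(\rho+j\rho)
\]
for all positive $x_g,z\in A$.
\end{thm}

The point is that $C$ does not depend on how hard it is to derive $a=b$.
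The proof occupies Sections~\ref{sec:correction}--\ref{sec:proof}.

\begin{prop}\label{prop:model}
If $\Gamma$ is infinite and $a\ne b$ in $\Gamma$, then for each
$1\le p\le\infty$ there are positive contractions $x_g,z$ on $L_p[0,1]$
for which $\rho=0$ and $j$ is a projection of norm one.
\end{prop}
\begin{proof}
We may replace $[0,1]$ by the compact group $\Omega=(W^*)^\Gamma$ with
its Haar probability. Its characters are
\[
 \chi_\xi(\omega)=(-1)^{\sum_\gamma\omega_\gamma(\xi(\gamma))},
 \qquad \xi\colon\Gamma\to W\text{ finitely supported}.
\]
For $s\in\cI$, let $x_sf(\omega)$ be the average of $f$ over the coset
of those $\omega'$ with $\omega'_\gamma|_{D_s}=\omega_\gamma\circ s$ for
all $\gamma$. Then $x_s\chi_\xi=\chi_{s\circ\xi}$ if $\xi$ takes values
in $D_s$, and $x_s\chi_\xi=0$ otherwise. For $g\in\Sigma$, let $x_g$ be
the shift of coordinates with $x_g\chi_\xi=\chi_{\xi(g^{-1}\cdot)}$.

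These operators are positive, fix $\one$ and preserve the integral, so
they are contractions on $L_p(\Omega)$. Evaluating at characters shows
that they satisfy $\cR$, and that $jf=(\int f)\one$. Hence $\sigma$ and
the sum over $\cR$ in \eqref{eq:rho} vanish.

For bounded $f$, let $\hat f$ be the operator $k\mapsto(\int k)f$. The
map $f\mapsto\hat f$ is a lattice homomorphism, $\hat\one=j$ and
$x_g\hat f=\widehat{x_gf}$. Let $\chi(\omega)=(-1)^{\omega_1(e_1)}$,
where $1$ is the identity of $\Gamma$, and put $z=(\hat\one+\hat\chi)/2$.
Then $0\le z\le j$ and $c=\hat\chi$. We have $x_{[e_1]}\chi=\chi$, and
the signs $x_{[e_1]}\chi$, $x_{[e_2]}\chi$, $x_{[e_1+e_2]}\chi$ have
product $\one$. Finally, $x_a\chi$ and $x_b\chi$ are distinct
characters, so $\int|x_a\chi-x_b\chi|=1$. Thus the last three terms of
\eqref{eq:rho} vanish too.
\end{proof}

\section{Correcting the errors}\label{sec:correction}

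We now study Markov operators $T_g$ ($g\in\cG$) on a space $C(K)$. In
this section products of functions are pointwise. We write $J=T_o$, and
$T_\pi$ for the composition corresponding to a word $\pi$.

\begin{defn}
An \emph{$\varepsilon$-system} is a family $(T_g)_{g\in\cG}$ of Markov
operators on $C(K)$, together with a lattice seminorm $N$ with
$N(\one)=1$, such that for all $f\in B_{C(K)}$:
\begin{itemize}
\item[(S1)] $N(T_\pi f-T_{\pi'}f)\le\varepsilon$ for every relation
$\pi=\pi'$ in $\cR$;
\item[(S2)] $N(T_gf)\le N(f)+\varepsilon$ for every $g\in\cG$, and
$N(f)\le N(J|f|)+\varepsilon$;
\item[(S3)] $N\bigl((J|f|-N(f)\one)_+\bigr)\le\varepsilon$.
\end{itemize}
An \emph{exact system} is a family of Markov operators that satisfies
$\cR$ and for which $J$ is strictly positive. It carries the norm
$N(f)=\|J|f|\|_\infty$.
\end{defn}

In both cases $N\le\|\cdot\|_\infty$. For $v\in W\setminus\{0\}$, put
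$f_v=T_{[v]}f$. We abbreviate $f_{e_1}$ to $f_1$, $f_{e_1+e_2}$ to
$f_{12}$, and so on. The \emph{defect} of $f\in B_{C(K)}$ is
\[
 \df(f)=N(f-f_1)+N(\one-f_1f_2f_{12}).
\]
Fix $\alpha=1/100$, and let $\cC=\{f\in B_{C(K)}:\df(f)\le\alpha\}$. We
are going to prove the following.

\begin{prop}\label{prop:action}
There is an absolute constant $\varepsilon_0\in(0,\alpha]$ such that the
following holds in every $\varepsilon_0$-system. Suppose that $a=b$ in
$\Gamma$, or that $K$ is finite and $a=b$ in every finite quotient of
$\Gamma$. Then $N(T_af-T_bf)\le1/2$ for all $f\in\cC$.
\end{prop}

\subsection{Exact systems}

In an exact system $JT_g=J$, and therefore $N(T_gf)\le N(f)$, for all
$g\in\cG$.

\begin{lem}\label{lem:mult}
Let $T,T'$ be operators of an exact system and let $T'Tf=f$. Then
$T(fk)=Tf\,Tk$ for all $k\in C(K)$.
\end{lem}
\begin{proof}
Jensen's inequality gives $f^2\le T'((Tf)^2)$ and $(Tf)^2\le T(f^2)$.
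Applying $J$, we get $J(f^2)\le J((Tf)^2)\le JT(f^2)=J(f^2)$. Since $J$
is strictly positive, $(Tf)^2=T(f^2)$. Thus $f$ is almost everywhere
constant for each measure $T(x,\cdot)$, and the claim follows.
\end{proof}

For a subspace $V\subseteq W$, let $X_V$ be the range of the projection
$E_V=T_{\iota_V}$. By Lemma~\ref{lem:mult}, $X_V$ is a closed unital
subalgebra and $E_V(fk)=fE_Vk$ for $f\in X_V$. Since
$s^{-1}\circ s=\iota_{D_s}$, the lemma also shows that $T_s$ is
multiplicative on $X_{D_s}$. The relations of $\cI$ give
\begin{equation}\label{eq:indep}
 E_{V'}k=E_{V\cap V'}k\quad(k\in X_V),\qquad
 T_sf_v=f_{s(v)}\quad(0\ne v\in D_s).
\end{equation}
Also, $X_V$ increases with $V$, and $f_v\in X_{\lin v}$.

A function $h\in B_{C(K)}$ of defect zero will be called a
\emph{character}. This means that $h=h_1$ and $h_1h_2h_{12}=\one$; in
particular $|h|=\one$. Part (i) below follows the majority argument for
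the linearity test \cite{BLR}.

\begin{lem}\label{lem:exact}
In an exact system:
\begin{enumerate}
\item if $f\in B_{C(K)}$ and $\df(f)<1/6$, there is a character $h$ with
$N(f-h)\le3\df(f)$;
\item if $h\ne h'$ are characters, then $N(h-h')=1$;
\item $T_a$ maps characters to characters, for every $a\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $\beta=N(\one-f_1f_2f_{12})<1/6$ and
$k=E_{\lin{e_1}}(f_2f_{12})$. For linearly independent $u,v\in W$, let
$\Delta(v,u)=\one-f_vf_uf_{u+v}$. Let $s\in\cI$ have domain
$\lin{e_1,e_2}$ and send $e_1,e_2$ to $v,u$. Then
$\Delta(v,u)=T_s\Delta(e_1,e_2)$ and
$[v]\circ\iota_{\lin{e_1}}=[v]=\iota_{\lin v}\circ s$. Hence
\[
 J\Delta(v,u)\le\beta\one,\qquad k_v=E_{\lin v}(f_uf_{u+v}).
\]
Let $V=\lin{e_1,e_2}$. If $0\ne v\in V$ and $u\notin V$, then
$V\cap\lin{u,v}=\lin v$. So \eqref{eq:indep} yields
\begin{equation}\label{eq:kv}
 E_V(f_uf_{u+v})=k_v .
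\end{equation}

We first show that $k$ stays away from zero. By \eqref{eq:kv} with
$v=e_1$ and $u=e_3$,
\[
 E_{\lin{e_1}}(f_2f_{12}f_3f_{13})
 =E_{\lin{e_1}}\bigl(f_2f_{12}E_V(f_3f_{13})\bigr)
 =E_{\lin{e_1}}(f_2f_{12}k)=k^2 .
\]
For $y,y',y''\in[-1,1]$ we have $1-yy'\le(1-yy'')+(1-y'y'')$, as one
checks at the vertices. Taking $y=f_2f_3$, $y'=f_{12}f_{13}$ and
$y''=f_{23}$ gives
\[
 \one-f_2f_{12}f_3f_{13}\le\Delta(e_2,e_3)+\Delta(e_1+e_2,e_1+e_3).
\]
Neither $\lin{e_2,e_3}$ nor $\lin{e_1+e_2,e_1+e_3}$ contains $e_1$. So
$E_{\lin{e_1}}$ acts as $J$ on the right-hand side, and
$\one-k^2\le2\beta\one$. Therefore $h=\operatorname{sign}k$ is
continuous, belongs to $X_{\lin{e_1}}$, and satisfies
$|h-k|=\one-|k|\le2\beta\one$.

Next we show that $h$ is a character. Each $h_v$ takes the values
$\pm1$, and $h_vk_v=T_{[v]}|k|\ge(1-2\beta)\one$. Consider
\[
 P_1=h_1f_3f_{13},\qquad P_2=h_2f_{13}f_{123},\qquad
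 P_3=h_{12}f_3f_{123}.
\]
By \eqref{eq:kv}, $E_V(\one-P_i)\le2\beta\one$ for each $i$. At a point
where $h_1h_2h_{12}=-1$ we have $P_1P_2P_3\le0$, so some $P_i\le0$.
Thus
\[
 \tfrac12(\one-h_1h_2h_{12})\le\sum_{i=1}^3(\one-P_i).
\]
The left-hand side lies in $X_V$ and takes only the values $0$ and $1$.
Applying $E_V$ bounds it by $6\beta<1$, so it is zero.

Finally, $|f_1-h|=\one-f_1h\le\one-f_1k+2\beta\one$, and
$\one-f_1k=E_{\lin{e_1}}\Delta(e_1,e_2)$. Hence $N(f_1-h)\le3\beta$ and
$N(f-h)\le3\df(f)$.

(ii) The product $k=hh'$ is a character, so $k_{12}=k_1k_2$. Since
$E_{\lin{e_1}}k_2=Jk$,
\[
 Jk=J(k_1k_2)=J(k_1E_{\lin{e_1}}k_2)=J(k\,Jk)=(Jk)^2 .
\]
Therefore $N(h-h')=\|\one-Jk\|_\infty$ is either $0$ or $1$.

(iii) The operator $T_a$ commutes with each $T_{[v]}$. It is
multiplicative on $X_W$ by Lemma~\ref{lem:mult} and the relation
$\bar aa=\iota$.
\end{proof}

\subsection{Approximate systems}

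\begin{lem}\label{lem:transfer}
There is $\varepsilon_0\in(0,\alpha]$ such that, in every
$\varepsilon_0$-system for every triangular presentation:
\begin{enumerate}
\item for $f\in\cC$ and $a\in\Sigma$ there is $f'\in\cC$ with
$N(T_af-f')\le4\alpha$;
\item if $f,f'\in\cC$ and $N(f-f')\le1/2$, then $N(f-f')\le7\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Otherwise there are $\varepsilon_n$-systems on spaces $C(K_n)$, with
seminorms $N_n$ and $\varepsilon_n\to0$, in all of which the same
statement fails. Keep only the operators indexed by $\cI$ and, in case
(i), by the offending letter and its inverse, which we rename $a$ and
$\bar a$. All systems now refer to a single presentation, with
$R=\emptyset$.

Fix a free ultrafilter $\mathcal U$. The $\ell_\infty$-sum of the
$C(K_n)$ is again a space of continuous functions, and
$N((k_n))=\lim_{\mathcal U}N_n(k_n)$ is a lattice seminorm on it with
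$N(\one)=1$. Its kernel is a proper closed ideal, so the quotient is a
space $C(K)$ on which $N$ is a norm. By (S2), the coordinatewise
operators descend to Markov operators on $C(K)$. By (S1), they satisfy
the relations. By (S3) and (S2),
\[
 \|J|k|\|_\infty\le N(k)\le N(J|k|)\le\|J|k|\|_\infty
 \qquad(k\in C(K)).
\]
We have obtained an exact system, and $N$ is its norm.

Suppose that (i) fails at $f_n$, and let $f$ be the class of $(f_n)$.
Then $\df(f)\le\alpha$. By Lemma~\ref{lem:exact} there is a character
$h$ with $N(f-h)\le3\alpha$. Its image $T_ah$ is a character with
$N(T_af-T_ah)\le3\alpha$. Represent $T_ah$ by a sequence $(f_n')$ with
$\|f_n'\|_\infty\le1$. For $\mathcal U$-most $n$ we have
$\df(f_n')\le\alpha$ and $N_n(T_af_n-f_n')\le4\alpha$, a contradiction.

Suppose that (ii) fails at $f_n,f_n'$. Their classes satisfy
$7\alpha\le N(f-f')\le1/2$, and each is within $3\alpha$ of a character.
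These characters are at distance less than $1$, so they coincide. Then
$N(f-f')\le6\alpha$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
Take $\varepsilon_0$ from Lemma~\ref{lem:transfer}. For $f,k\in\cC$,
write $f\sim k$ if $N(f-k)\le1/2$. By part (ii) of the lemma, this is an
equivalence relation whose classes have diameter at most $7\alpha$. For
$f\in\cC$ and $g\in\Sigma$, choose $f^g\in\cC$ with
$N(T_gf-f^g)\le4\alpha$. We claim that these choices define an action of
$\Gamma$ on $\cC/{\sim}$.

By (S2), $N(T_gk)\le N(k)+2\alpha$ whenever $\|k\|_\infty\le2$. So
$f\sim k$ implies $N(f^g-k^g)\le17\alpha$, and each letter induces a map
on $\cC/{\sim}$. Similarly,
\[
 N\bigl((f^{g'})^g-T_gT_{g'}f\bigr)\le10\alpha .
\]
If $(g,g',g'')\in R$, then (S1) gives
$N((f^{g'})^g-f^{g''})\le15\alpha$. Moreover,
\[
 N(T_\iota f-f)\le N(T_\iota(f-f_1))+N(T_\iota f_1-f_1)+N(f_1-f)
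 \le5\alpha,
\]
and hence $N((f^g)^{\bar g}-f)\le16\alpha$. The induced maps therefore
satisfy the defining relations of $\Gamma$ exactly. This proves the
claim.

If $K$ is finite, then $\cC$ is totally bounded and $\cC/{\sim}$ is
finite. So under either hypothesis $a$ and $b$ act in the same way. Thus
$f^a\sim f^b$, and $N(T_af-T_bf)\le15\alpha\le1/2$.
\end{proof}

\section{Almost idempotent Markov operators}\label{sec:idempotent}

It remains to produce the seminorm $N$. If $J$ were close to an operator
of rank one, an $L_1$-norm would do. No list of relations can force
this, since relations pass to direct sums. The next result constructs
$N$ from the sole assumption that $J$ is almost idempotent in the mean.

\begin{prop}\label{prop:seminorm}
For every $\varepsilon>0$ there is $\kappa>0$ with the following
property. Let $J$ be a Markov operator on $C(K)$, let $r\in C(K)$ with
$0\le r\le2\cdot\one$, and let $\mu$ be a probability measure on $K$.
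Suppose that $\mu(r)\le\kappa$ and that
\[
 |J^2f-Jf|\le r,\qquad|\mu(Jf)-\mu(f)|\le\kappa\qquad(f\in B_{C(K)}).
\]
Then there is a lattice seminorm $N$ on $C(K)$ with $N(\one)=1$ such
that:
\begin{enumerate}
\item $N(r)\le\varepsilon$;
\item $J|f|\le J|k|+r$ implies $N(f)\le N(k)+\varepsilon$;
\item $N\bigl((J|f|-N(f)\one)_+\bigr)\le\varepsilon$ for all
$f\in B_{C(K)}$.
\end{enumerate}
\end{prop}

In the two lemmas below, $J$, $r$, $\mu$ and $\kappa$ satisfy the
hypotheses of the proposition. For a bounded Baire map
$h\colon K\to\ell_2$, put
\[
 v_h(x)=\int\|h(y)-h(x)\|^2\,J(x,dy).
\]

\begin{lem}\label{lem:variance}
If $G\colon K\to B_{\ell_2}$ is Baire and $h=JG$, then $Jv_h\le r+2Jr$
and $\mu(v_h)\le3\kappa$.
\end{lem}
\begin{proof}
Let $q=\|h(\cdot)\|^2$, so that $0\le q\le\one$. Pointwise we have
$\|Jh-h\|\le r$, and hence
\[
 v_h=Jq-q+2\langle h-Jh,h\rangle\le Jq-q+2r .
\]
Now apply $J$ and $\mu$.
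\end{proof}

Let $\psi$, $L$ and $d$ be as in the Benyamini--Sternfeld theorem, and
set $\theta=d/(2L)$. We next find a set on which the errors are
uniformly small, and which carries a fixed proportion of $J(x,\cdot)$
for each of its points $x$. The recursion in the proof is modelled on
the one in \cite{OAI}.

\begin{lem}\label{lem:trap}
Let $\eta>0$. If $\kappa$ is small enough, depending only on $\eta$,
there is a non-empty Baire set $S\subseteq K$ on which $r+Jr\le\eta$ and
$J\one_S\ge\theta$.
\end{lem}
\begin{proof}
Define
\[
 B_0=\{r+Jr>\eta\},\qquad
 B_{n+1}=B_n\cup\{J\one_{K\setminus B_n}<\theta\},\qquad
 S=K\setminus\bigcup_nB_n .
\]
On $S$ we have $J\one_{K\setminus B_n}\ge\theta$ for all $n$, and so
$J\one_S\ge\theta$. It remains to see that $S\ne\emptyset$.

Suppose that $S$ is empty. Define a Baire map
$G\colon K\to B_{\ell_2}$ recursively, by $G=0$ on $B_0$ and
\[
 G(y)=\psi\bigl(J(G\one_{B_n})(y)\bigr)\qquad
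 (y\in B_{n+1}\setminus B_n).
\]
Put $h=JG$. For $y\in B_{n+1}\setminus B_n$, the vectors $h(y)$ and
$J(G\one_{B_n})(y)$ differ by less than $\theta$. Therefore
$\|G(y)-\psi(h(y))\|\le d/2$ for all $y\notin B_0$. It follows that, for
every $x\in K$,
\begin{align*}
 d\le\|h(x)-\psi(h(x))\|&\le\int\|G(y)-\psi(h(x))\|\,J(x,dy)\\
 &\le2J\one_{B_0}(x)+d/2+L\sqrt{v_h(x)} .
\end{align*}
Since $\mu(r+Jr)\le4\kappa$, we have $\mu(B_0)\le4\kappa/\eta$.
Integrating against $\mu$ and using Lemma~\ref{lem:variance} gives
\[
 d/2\le2(4\kappa/\eta+\kappa)+L\sqrt{3\kappa},
\]
which is false for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seminorm}]
Choose $\eta\in(0,\varepsilon]$ with
$(1+\theta^{-1})\theta^{-1}\sqrt{2\eta}\le\varepsilon$, and take
$\kappa$ and $S$ from Lemma~\ref{lem:trap}. For bounded Baire $f$, set
\[
 M(f)=\sup_{x\in S}\frac{J(\one_S|f|)(x)}{J\one_S(x)},\qquad
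 N(f)=M(J|f|).
\]
Both are lattice seminorms with value $1$ at $\one$. The seminorm $M$
depends only on the restriction of $f$ to $S$, and
\[
 M(f)\le\sup_S|f|,\qquad M(f)\le\theta^{-1}\sup_SJ|f| .
\]
In particular $M(Jr)\le\eta$ and $M(r)\le\eta$, which give (i) and (ii).

For (iii), let $h=J|f|$ and $k=(h-N(f)\one)_+$. If $x\in S$, then
\[
 N(f)\ge\frac{J(\one_Sh)(x)}{J\one_S(x)}
 \ge h(x)-\theta^{-1}\int|h(y)-h(x)|\,J(x,dy).
\]
Thus $k\le\theta^{-1}\sqrt{v_h}$ on $S$. Since
$|k(y)-k(x)|\le|h(y)-h(x)|$, we also have $Jk\le k+\sqrt{v_h}$. By
Lemma~\ref{lem:variance}, $J\sqrt{v_h}\le\sqrt{Jv_h}\le\sqrt{2\eta}$ on
$S$. Therefore
\[
 N(k)=M(Jk)\le(1+\theta^{-1})M(\sqrt{v_h})
 \le(1+\theta^{-1})\theta^{-1}\sqrt{2\eta}\le\varepsilon.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section juxtaposition denotes the product of the Banach lattice
algebra $A$. For $0\ne j\in A_+$, we identify the principal ideal $A_j$
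with a space $C(K)$ so that $j$ becomes $\one$. Left multiplications
need not preserve $A_j$, so we first modify them.

\begin{lem}\label{lem:markov}
For every $x\in A_+$ there is a Markov operator $T$ on $A_j=C(K)$ such
that $|Tf-xf|\le|xj-j|$ whenever $|f|\le j$.
\end{lem}
\begin{proof}
Represent the ideal generated by $j+xj$ as a space $C(K')$. For
$f\in A_j$, define a function on $K'$ by
\[
 (T'f)(t)=(xf)(t)\min\Bigl\{1,\frac{j(t)}{(xj)(t)}\Bigr\}
\]
if $(xj)(t)>0$, and by $0$ otherwise. It is continuous, because $|xf|$
is dominated by a multiple of $xj$. The map $T'$ is linear and positive,
and $T'j=j\wedge xj$. So it maps $A_j$ into itself. If $|f|\le j$, then
$|T'f-xf|\le(xj-j)_+$. Now fix $t_0\in K$ and put
$Tf=T'f+f(t_0)(j-xj)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Take $\varepsilon_0$ from Proposition~\ref{prop:action}, and take
$\kappa$ from Proposition~\ref{prop:seminorm} for
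$\varepsilon=\varepsilon_0/2$. Let $C\ge2/\kappa$ be an integer. If the
inequality fails, there is a positive functional $\phi\in A^*$ with
\begin{equation}\label{eq:phi}
 \phi(j^2)>C\phi(\rho+j\rho).
\end{equation}
In particular $j\ne0$. Let $T_g$ be the Markov operator on $A_j=C(K)$
associated with $x_g$ by Lemma~\ref{lem:markov}, and let $J=T_o$. Define
$r=2(\rho\wedge j)\in C(K)$.

Let $|f|\le j$. Then
\[
 |T_gT_{g'}f-x_gx_{g'}f|\le|x_gj-j|+x_g|x_{g'}j-j| .
\]
Hence $|T_\pi f-x_\pi f|\le\sigma$ for every word $\pi$ of length one or
two. For a relation $\pi=\pi'$ in $\cR$ it follows that
$|T_\pi f-T_{\pi'}f|\le2\sigma+|x_\pi-x_{\pi'}|j\le2\rho$. The left-hand
side is also at most $2j$, so
\begin{equation}\label{eq:rel}
 |T_\pi f-T_{\pi'}f|\le r .
\end{equation}

We treat the last three terms of \eqref{eq:rho} in the same way. Write
$c_v=T_{[v]}c$ as before. Then $|c-c_1|\le\rho$. Changing the arguments
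of $\Theta$ changes its value by at most the sum of the moduli of the
changes, so $\Theta(c_1,c_2,c_{12})\le\rho$. For $k=|T_ac-T_bc|\le2j$ we
have
\[
 \bigl|Jk-j|x_ac-x_bc|\bigr|
 \le2|j^2-j|+j|x_aj-j|+j|x_bj-j|\le2\sigma,
\]
and so $j-Jk\le2\rho$. Using \eqref{eq:theta}, and denoting the
pointwise product of $C(K)$ by a dot, we obtain
\begin{equation}\label{eq:code}
 |c-c_1|\le r,\qquad 0\le\one-c_1\cdot c_2\cdot c_{12}\le r,\qquad
 \one\le Jk+r .
\end{equation}

The formula $\mu(f)=\phi(jf)/\phi(j^2)$ defines a probability measure on
$K$. By \eqref{eq:phi}, $\mu(r)\le2/C\le\kappa$. For $|f|\le j$,
\[
 |j(Jf)-jf|\le j|Jf-jf|+|j^2-j|j\le j|j^2-j|+|j^2-j|j\le\rho,
\]
and so $|\mu(Jf)-\mu(f)|\le1/C\le\kappa$. Moreover, $|J^2f-Jf|\le r$ by
\eqref{eq:rel}. Proposition~\ref{prop:seminorm} therefore provides a
seminorm $N$.

With this seminorm, $(T_g)$ is an $\varepsilon_0$-system. Indeed, (S1)
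follows from \eqref{eq:rel} and part (i) of that proposition, and (S3)
is part (iii). Condition (S2) follows from part (ii), since
\eqref{eq:rel} gives
\[
 J|T_gf|\le JT_g|f|\le J|f|+r,\qquad J|f|\le J(J|f|)+r .
\]
By \eqref{eq:code}, $\df(c)\le2\varepsilon\le\alpha$, so $c\in\cC$. The
last inequality of \eqref{eq:code} and part (ii) give
\[
 N(T_ac-T_bc)\ge1-\varepsilon>1/2 .
\]
Since $K$ is finite when $A$ is finite-dimensional, this contradicts
Proposition~\ref{prop:action}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Introduce a letter for each generator and for each prefix of $w$ or of a
relator, together with formal inverses. Let $b$ be the letter of the
empty prefix and $a$ the letter of $w$. Impose $bb=b$, the relations
that pass from each prefix to the next, and $gb=b$ for the letter $g$ of
each relator. This gives, effectively, a triangular presentation of
$\Gamma$ in which $a$ represents $w$ and $b$ represents $1$.

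List the variables $x_g$ ($g\in\cG$) and $z$ as $y_1,\dots,y_m$, and let
\[
 \Psi[y_1,\dots,y_m]=\bigl(j^2-C(\rho+j\rho)\bigr)_+ .
\]
Put $\lambda=m+2$ and define
\[
 Y_i[t]=\lambda^{m+i+3}\,t_-^{m+1}t_+t_-^it_+,\qquad
 \Phi_w[t]=\Psi\bigl[Y_1[t],\dots,Y_m[t]\bigr].
\]
The $Y_i$ take only positive values. So (i) and (ii) follow from
Theorem~\ref{thm:inequality}.

For (iii), let $y_1,\dots,y_m$ be the contractions of
Proposition~\ref{prop:model}, so that $\Psi(y_1,\dots,y_m)=j$. Put
$y_{m+1}=\id$. Identify $L_p[0,1]$ with the $\ell_p$-sum of $m+2$ copies
of itself, with matrix units $e_{il}$ for $0\le i,l\le m+1$. The
positive operators
\[
 P=\sum_{i=1}^{m+1}e_{i0}\otimes y_i,\qquad
 Q=\sum_{i=0}^{m}e_{i,i+1}\otimes\id
\]
are disjoint, and $\|P+Q\|\le\lambda$. Thus $x=(P-Q)/\lambda$ satisfies
$\|x\|_r\le1$, $x_+=P/\lambda$ and $x_-=Q/\lambda$. For $1\le i\le m+1$
we have $Q^iP=\sum_{l\ge i}e_{l-i,0}\otimes y_l$. In particular
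$Q^{m+1}P=e_{00}\otimes\id$, and
\[
 Y_i(x)=Q^{m+1}PQ^iP=e_{00}\otimes y_i .
\]
The map $y\mapsto e_{00}\otimes y$ is an isometric lattice-algebra
homomorphism. Hence $\Phi_w(x)=e_{00}\otimes j$, which has norm one.
\end{proof}

\begin{rem}
The integer $C$ comes from a compactness argument, and we have not
estimated it. This does not affect the existence of the algorithm, since
one integer serves for all groups and all words.
\end{rem}

\section{The free Banach $f$-algebra}\label{sec:falg}

We now show that the $f$-algebra condition removes the obstruction. For
a function $f\colon B_{E^*}\to\R$, define
\begin{equation}\label{eq:formula}
 \|f\|_H=\sup\Bigl\{\sum_{k=1}^m a_k|f(x_k^*)| :
 m\in\mathbb N,\ a_k\ge0,\ x_k^*\in B_{E^*},\
 \sup_{x\in B_E}\sum_{k=1}^m a_k|x_k^*(x)|\le1\Bigr\}.
\end{equation}
For positively homogeneous $f$ this is the norm of \cite{ART}. Let $H$
be the space of functions with $\|f\|_H<\infty$, with pointwise
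operations. We have $\|f\|_\infty\le\|f\|_H$ and
$\|fg\|_H\le\|f\|_\infty\|g\|_H$. Since $\|\cdot\|_H$ is lower
semicontinuous for pointwise convergence, $H$ is complete, and so it is
a Banach $f$-algebra. The evaluation $\delta_x(x^*)=x^*(x)$ satisfies
$\|\delta_x\|_H=\|x\|$.

\begin{thm}\label{thm:falg}
For every Banach space $E$, the free Banach $f$-algebra $\FBFA E$ is
isometrically the closed sublattice-algebra of $H$ generated by
$\{\delta_x:x\in E\}$.
\end{thm}
\begin{proof}
Let $f=\Phi(\delta_{x_1},\dots,\delta_{x_n})\in H$. Let
$T\colon E\to A$ be a contraction into a Banach $f$-algebra, and put
$y_i=Tx_i$ and $y=\Phi(y_1,\dots,y_n)$. By \eqref{eq:free}, it suffices
to prove that $\|y\|\le\|f\|_H$. We may assume that $y\ne0$. As in
\cite{ART}, we pass to an $L_1$-space and discretize.

The algebra $A$ is commutative. Its multiplication operators are
central, so $|bb'|\le\|b\|\,|b'|$ for $b,b'\in A$ (see
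\cite[Chapters 1 and 3]{MT}). In particular, $y$ lies in the order ideal
generated by $u=\sum_i|y_i|$. Choose a positive $\phi\in B_{A^*}$ with
$\phi(|y|)=\|y\|$. Complete $A$ under the seminorm $\phi(|\cdot|)$,
project onto the band generated by $u$, and apply Kakutani's theorem.
This gives a finite measure $\mu$ and a contractive lattice homomorphism
$Q\colon A\to L_1(\mu)$ with dense range, such that $Qu=\one$ and
$\|Qy\|_1=\|y\|$.

Since $|Q(bb')|\le\|b\|\,|Qb'|$, the map $Qb'\mapsto Q(bb')$ extends to
a central operator on $L_1(\mu)$. It is therefore multiplication by the
function $Q(bu)$, whose $L_\infty$-norm is at most $\|b\|$. Put
$w=Q(u^2)\ge0$. Then $Q(bu)=Q(ub)=w\,Qb$, and hence
\begin{equation}\label{eq:weight}
 Q(bb')=w\,Qb\,Qb',\qquad\|w\,Qb\|_\infty\le\|b\| .
\end{equation}
For $s\ge0$, let $\Phi^s\colon\R^n\to\R$ be the result of evaluating
$\Phi$ in $\R$ with the usual product multiplied by $s$. The function
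$(s,\lambda)\mapsto\Phi^s(\lambda)$ is continuous, and
$\Phi^s(\lambda)=\Phi(s\lambda)/s$ for $s>0$. By \eqref{eq:weight},
$Qy=\Phi^w(Qy_1,\dots,Qy_n)$ almost everywhere.

Given $\varepsilon>0$, partition the measure space into finitely many
sets $D_k$ of positive measure on which the bounded functions
$w,Qy_1,\dots,Qy_n$ have essential oscillation less than $\varepsilon$.
Define $z_k^*\in E^*$ by
\[
 z_k^*(x)=\frac1{\mu(D_k)}\int_{D_k}QTx\,d\mu .
\]
If the essential infimum of $w$ on $D_k$ is positive, call it $s_k$;
then $s_k\|z_k^*\|\le1$ by \eqref{eq:weight}. Otherwise, choose any
$s_k\in(0,\varepsilon)$ with $s_k\|z_k^*\|\le1$. Put $x_k^*=s_kz_k^*$
and $a_k=\mu(D_k)/s_k$. Then
$\sum_ka_k|x_k^*(x)|\le\|QTx\|_1\le\|x\|$ for all $x\in E$, and so
\[
 \|f\|_H\ge\sum_ka_k|f(x_k^*)|
 =\sum_k\mu(D_k)\bigl|\Phi^{s_k}(z_k^*(x_1),\dots,z_k^*(x_n))\bigr| .
\]
By uniform continuity on bounded sets, the right-hand side tends to
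$\|Qy\|_1=\|y\|$ as $\varepsilon\to0$.
\end{proof}

Part (i) of the next corollary answers the question that closes
\cite[Chapter 5]{MT}. Part (ii) was proved in \cite[Chapter 4]{MT} for
$E=L_1(\mu)$.

\begin{cor}
Let $E$ be a Banach space.
\begin{enumerate}
\item $\FBFA E$ is semiprime, and its canonical map into
$C(B_{E^*},w^*)$ is injective.
\item The norm of $\FBFA E$ is computed by contractions from $E$ into
finite-dimensional semiprime Banach $f$-algebras.
\item In $\FBFA{\ell_1^n}$, the norm of an LLA expression in the
canonical generators with rational coefficients is an algebraic number,
and there is an algorithm that finds it.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) holds because $H$ consists of functions with the pointwise
product. For (ii), take $a_k$ and $x_k^*$ as in \eqref{eq:formula}. Give
$\R^m$ the pointwise operations and the norm
$\max\{\|\lambda\|_\infty,\sum_ka_k|\lambda_k|\}$. This is a semiprime
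Banach $f$-algebra, and $x\mapsto(x_k^*(x))_k$ is a contraction into it
whose extension sends $f$ to $(f(x_k^*))_k$.

For (iii), the constraint in \eqref{eq:formula} need only be checked at
the $n$ basis vectors. For fixed non-zero $x_k^*$, the admissible
$(a_k)$ thus form a compact polytope whose vertices have at most $n$
non-zero coordinates. So we may take $m=n$. The norm is then the
supremum of a set of reals given by a first-order formula with rational
coefficients, and Tarski's quantifier elimination applies.
\end{proof}

Banach $f$-algebras are commutative, while the operators of
Proposition~\ref{prop:model} are not. Our methods do not decide the case
in between.

\begin{question}
Is the norm of the free commutative Banach lattice algebra on finitely
many generators computable?
\end{question}

\begin{thebibliography}{JNVWY}

\bibitem[AB]{AB} C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive
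operators}, Springer, Dordrecht, 2006.

\bibitem[ART]{ART} A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete,
\emph{The free Banach lattice generated by a Banach space}, J. Funct.
Anal. \textbf{274} (2018), 2955--2977.

\bibitem[BS]{BS} Y.~Benyamini and Y.~Sternfeld, \emph{Spheres in
infinite-dimensional normed spaces are Lipschitz contractible}, Proc.
Amer. Math. Soc. \textbf{88} (1983), 439--445.

\bibitem[BLR]{BLR} M.~Blum, M.~Luby and R.~Rubinfeld,
\emph{Self-testing/correcting with applications to numerical problems},
J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem[dJ]{dJ} M.~de Jeu, \emph{Free vector lattices and free vector
lattice algebras}, Positivity and its applications, Trends Math.,
Birkh\"auser, 2021, 103--139.

\bibitem[dPW]{dPW} B.~de Pagter and A.~W. Wickstead, \emph{Free and
projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A
\textbf{145} (2015), 105--143.

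\bibitem[FNT]{FNT} T.~Fritz, T.~Netzer and A.~Thom, \emph{Can you
compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014),
4265--4276.

\bibitem[GS]{GS} I.~Goldbring and T.~Sinclair, \emph{On definability of
$C^*$-tensor norms}, arXiv:2509.15086.

\bibitem[Hig]{Hig} G.~Higman, \emph{A finitely generated infinite simple
group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem[JNVWY]{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and
H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[KL]{KL} S.-h. Kim and Y.~Lodha, \emph{A note on the proof of
nonamenability of $F$}, arXiv:2610.18360.

\bibitem[Lin]{Lin} J.~Lin,
\emph{$\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$}, arXiv:2510.07162.

\bibitem[ML]{ML} D.~Mu\~noz-Lahoz, \emph{Wickstead's conjecture on
positive projections and non-representable Banach lattice algebras},
arXiv:2604.14697.

\bibitem[MT]{MT} D.~Mu\~noz-Lahoz and P.~Tradacete, \emph{Free Banach
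$f$-algebras}, arXiv:2511.13299.

\bibitem[OAI]{OAI} OpenAI, \emph{Thompson's group $F$ is nonamenable},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Rot]{Rot} J.~J. Rotman, \emph{An introduction to the theory of
groups}, 4th ed., Springer, New York, 1995.

\bibitem[W]{W} A.~W. Wickstead, \emph{Ordered Banach algebras and
multi-norms: some open problems}, Positivity \textbf{21} (2017),
817--823.

\end{thebibliography}

\end{document}
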